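\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vol}{vol}
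\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MW}{MW}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lifts of tropical cycles via Euler characteristics]{Lifts of tropical cycles via Euler characteristics and the Gamma conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a degenerating toric hypersurface with smooth tropicalization, Yamamoto lifted the tropical cycles given by Minkowski weights to topological cycles, and expressed the asymptotics of their periods by gamma classes.
We give a short proof of this theorem.
The lift of a K-theory class is written in closed form, with Euler characteristics on toric strata as its multiplicities.
Its periods are derivatives of the volume of a convex body, which we compute by averaging volumes of polytopes.
No earlier result on the asymptotics of periods is used.
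\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Tropical homology describes the graded pieces of the limiting mixed Hodge structure of a degeneration with smooth tropical limit \cite{IKMZ19}.
To compare it with integral homology and with periods, one looks for a \emph{lift} of a tropical $(p,q)$-cycle, that is, a topological cycle fibered in $p$-tori over it.
Lifts in particular bidegrees were constructed, for instance, in \cite{Mik04,AGIS20,RS20,Yam24}.

In the Calabi--Yau case, the periods of lifts are predicted by the mirror symmetric Gamma conjecture \cite[Conjecture A]{AGIS20}.
According to it, a cycle $C_t$ mirror to a sheaf $E$ on $(X,\omega)$ should satisfy
\[
\int_{C_t}\Omega_t=\int_X t^{-\omega}\cdot\widehat{\Gamma}_X\cdot(2\pi\ii)^{\deg/2}\ch(E)+O(t^\epsilon).
\]
For toric hypersurfaces of dimension $d$, Calabi--Yau or not, Yamamoto \cite{Yam26} constructed lifts in every bidegree with $p+q=d$ and proved a formula of this kind for them.
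The purpose of this article is to give a simpler proof of that theorem, including the period computation that \cite{Yam26} quotes from \cite{AGIS20,Yam24}.

\subsection{Tropical cycles from Minkowski weights}\label{sc:setup}

Let $d\geq1$, and let $M,N$ be dual lattices of rank $d+1$.
We fix a generator $\vol(N)$ of $\bigwedge^{d+1}N$ and put $T:=N_\bR/N$.
Let $\Delta\subset M_\bR$ be a lattice polytope of full dimension, $A:=\Delta\cap M$, and
\[
f_t=\sum_{m\in A}k_m(t)z^m,\qquad k_m(t)=c_mt^{\lambda_m}+(\text{higher order terms}),\qquad c_m\in\bC^\ast,
\]
where the $k_m$ are convergent Puiseux series and $t>0$ is small.
We assume that $m\mapsto\lambda_m$ extends to a strictly convex piecewise affine function on a unimodular triangulation $\sT$ of $\Delta$.

Fix an interior lattice point $w$ of $\Delta$, and put
\[
I:=A\setminus\{w\},\qquad e_m:=m-w,\qquad \ell_m(n):=\lambda_m-\lambda_w+\la e_m,n\ra\quad(m\in I).
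\]
The polytope $\nabla_w:=\{n\in N_\bR\mid\ell_m(n)\geq0\text{ for all }m\in I\}$ has its boundary $B$ in the tropical hypersurface of $f_t$.
Its normal fan $\Sigma_w$ consists of the cones $\bR_{\geq0}\cdot(\tau-w)$ with $w\in\tau\in\sT$, and defines a smooth projective toric variety $Y_w$.
Let $A_w\subset I$ be the set of neighbors of $w$ in $\sT$.
The $e_m$ with $m\in A_w$ generate the rays of $\Sigma_w$, and $D_m$ denotes the corresponding toric divisor.
We put $D_m:=0$ for $m\in I\setminus A_w$.
For $\sigma\in\Sigma_w$, let $V(\sigma)\subset Y_w$ be the orbit closure and $I_\sigma:=\{m\in A_w\mid e_m\in\sigma\}$.
If $\sigma\neq\{0\}$, choose a point $b_\sigma$ in the relative interior of the dual face of $\nabla_w$.
Then $\ell_m(b_\sigma)=0$ for $m\in I_\sigma$, and $\ell_m(b_\sigma)>0$ for all other $m\in I$.

For $0\leq q\leq d$, let $\sS_q$ be the set of flags $\cS=\{\sigma_1\prec\dots\prec\sigma_{q+1}\}$ in $\Sigma_w$ with $\dim\sigma_j=j$.
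A flag amounts to its last cone $\sigma[\cS]$ together with the ordering of $I_{\sigma[\cS]}$ for which $I_{\sigma_j}=\{m_1,\dots,m_j\}$.
Let $\Delta_\cS$ be the oriented simplex $[b_{\sigma_1},\dots,b_{\sigma_{q+1}}]$ of the barycentric subdivision of $B$.
We write $\mathring{\Delta}_\cS$ for the part of it where the barycentric coordinate of $b_{\sigma[\cS]}$ is positive, and put $\partial\nabla_w^q:=\bigcup_{\cS\in\sS_q}\Delta_\cS$.
By unimodularity,
\[
f(\cS):=\la e_{m_1}\wedge\dots\wedge e_{m_{q+1}}\wedge\bullet,\vol(N)\ra
\]
is a generator of $\bigwedge^{d-q}(\sigma[\cS]^\perp\cap N)$.
The tropical cycle attached in \cite{Yam26} to a Minkowski weight $a\in\MW^{d-q}(\Sigma_w)\cong A^{d-q}(Y_w)$ is
\[
c(a):=\sum_{\cS\in\sS_q}a(\sigma[\cS])\cdot f(\cS)\cdot\Delta_\cS .
\]

\subsection{Lifts of tropical cycles}\label{sc:lifts}

Put $\mathring{Z}_t:=\{f_t=0\}\subset N_{\bC^\ast}$.
We write $z=\exp(x)$ with $x\in N_\bC$, and $dx=\bigwedge_{i=0}^d dz_i/z_i$ for the volume form dual to $\vol(N)$.
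Let $l\geq1$, let $v$ be an interior lattice point of $l\Delta$, and let $\tau_v\in\sT$ be the smallest simplex with $v\in l\tau_v$.
There is a unique $p\in\bZ_{\geq0}^A$ with support $A\cap\tau_v$ such that $\sum p_m=l$ and $\sum p_mm=v$.
Let $\Omega_t^{l,v}$ be the Poincar\'e residue of
\[
\omega_t^{l,v}:=f_t^{-l}\prod_{m\in A}\bigl(k_m(t)z^m\bigr)^{p_m}\,dx .
\]
This class extends to a toric compactification of $\mathring{Z}_t$, but all our cycles lie in $\mathring{Z}_t$.
In the cohomology of $Y_w$ we put
\begin{gather*}
\omega_\lambda^w:=\sum_{m\in I}(\lambda_m-\lambda_w)D_m,\qquad
\sigma^w:=\sum_{m\in I}D_m,\qquad
\widehat{\Gamma}_w:=\frac{\prod_{m\in I}\Gamma(1+D_m)}{\Gamma(1+\sigma^w)},\\
E_p:=\prod_{m\in I}\prod_{i=0}^{p_m-1}(D_m+i)\cdot\prod_{i=0}^{p_w-1}(\sigma^w-i),\qquad
D_u:=\sum_{m\in I}u_mD_m\quad(u\in\bC^I).
\end{gather*}
Choose arbitrary branches $u_m^0:=\log(-c_m/c_w)$ for $m\in I$, so that $e^{-D_{u^0}}=\prod_{m\in A_w}(-c_m/c_w)^{-D_m}$.
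Finally, let $\pi_1\colon N_\bR\times T\to N_\bR$ be the projection, and let
\[
h_t\colon N_\bR\times T\to N_{\bC^\ast},\qquad (n,\theta)\mapsto\exp(n\log t+2\pi\ii\,\theta).
\]

\begin{theorem}[{Yamamoto \cite[Section 1.2]{Yam26}}]\label{th:main}
For all sufficiently small $t>0$ there is a homomorphism $\Psi_t^w\colon K(Y_w)\to H_d(\mathring{Z}_t,\bZ)$ with the following properties for every $\cE\in K(Y_w)$.
\begin{enumerate}
\item There is $\epsilon>0$ such that the following hold as $t\to+0$.
\begin{enumerate}
\item If $\conv(\{w\}\cup\tau_v)\in\sT$, then
\[
\int_{\Psi_t^w(\cE)}\Omega_t^{l,v}
=\frac{(-1)^{d+p_w}}{(l-1)!}\int_{Y_w}t^{-\omega_\lambda^w}\,\widehat{\Gamma}_w\,E_p\,e^{-D_{u^0}}\cdot(2\pi\ii)^{\deg/2}\ch(\cE)+O(t^\epsilon).
\]
\item Otherwise, $\int_{\Psi_t^w(\cE)}\Omega_t^{l,v}=O(t^\epsilon)$.
\end{enumerate}
\item Let $k:=\min(\{d\}\cup\{j\mid\ch_j(\cE)\neq0\})$.
Then $\ch_k(\cE)$ is integral.
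Let $a_\cE\in\MW^k(\Sigma_w)$ correspond to $(-1)^d\ch_k(\cE)$.
There is a $d$-cycle $C(\cE)$ in $N_\bR\times T$ such that:
\begin{enumerate}
\item $\pi_1(C(\cE))\subset\partial\nabla_w^{d-k}$.
\item For $\cS\in\sS_{d-k}$ and $n\in\mathring{\Delta}_\cS$, the slice $C(\cE)\cap\pi_1^{-1}(n)$ is a $k$-cycle of class $a_\cE(\sigma[\cS])\cdot f(\cS)$ in $H_k(T,\bZ)=\bigwedge^kN$.
\item After a perturbation of $C^0$-norm $O((-\log t)^{-1})$, the cycle $C(\cE)$ is mapped by $h_t$ to a cycle in $\mathring{Z}_t$ representing $\Psi_t^w(\cE)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rm:sign}
We orient the slice in (2-b) so that $C(\cE)$ is locally the product of $\Delta_\cS$ and the slice, in this order.
The statement in \cite{Yam26} does not specify this orientation, and has $(-1)^{d+1-k}$ in place of $(-1)^d$.
Multiplying our orientation of the slice by $(-1)^{k+1}$ gives that statement exactly.
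With the product orientation, the cycles of \cite{Yam26} also carry the sign $(-1)^d$: at the start of Section 4.2 there, the passage from $\ch_{d-q}(L^{-1})$ to $\ch_{d-q}(L)$ is given the factor $-1$ instead of $(-1)^{d-q}$.
\end{remark}

The cycle in (2-c) is called a \emph{lift} of $c(a_\cE)$.
As in \cite{Yam26}, the theorem has the following consequences.

\begin{corollary}\label{cr:main}
\begin{enumerate}
\item For $0\leq k\leq d$ and $0\neq a\in\MW^k(\Sigma_w)$, the tropical cycle $c(a)$ has a lift.
\item Suppose that $\Delta$ is reflexive, $w=0$, $k_w=-1$, $k_m=t^{\lambda_m}$ for $m\in I$, and $u^0=0$.
If $\check{Z}\subset Y_w$ is a smooth anticanonical hypersurface, then
\[
\int_{\Psi_t^w(\cE)}\Omega_t^{1,0}=(-1)^{d+1}\int_{\check{Z}}t^{-\omega_\lambda^w}\cdot\widehat{\Gamma}_{\check{Z}}\cdot(2\pi\ii)^{\deg/2}\ch(\cE|_{\check{Z}})+O(t^\epsilon).
\]
\end{enumerate}
\end{corollary}

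The formulas for intersection numbers in \cite[Sections 1.1 and 1.3]{Yam26} are separate results, and we do not treat them.

\subsection{Relation to earlier work}

The proof in \cite{Yam26} has three parts, and we replace each of them.

First, that proof expresses $\cE$ by anti-nef line bundles and adds up cycles built from their polytopes.
It then constructs correction chains inductively to move the sum over $\partial\nabla_w^{d-k}$, and checks that the class is independent of the expression.
We use the single formula \eqref{eq:cycle}.
It is additive in $\cE$ and needs no correction, and (2-a) and (2-b) follow from Riemann--Roch.

Second, the cycle is moved into the hypersurface by two gradient flows.
We solve one equation in one complex variable by Rouch\'e's theorem.
This also provides an explicit tube around the cycle.

Third, the periods of line bundles are quoted from \cite{Yam24}, which extends the method of \cite{AGIS20}.
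That method cuts the cycle into tropical pieces, expands the integral over each piece, and reassembles the local terms into the gamma class.
We do not cut the cycle.
We compute one real volume by Fubini's theorem, reach complex coefficients by the two-constants theorem, and reach all the forms $\Omega_t^{l,v}$ by differentiation.

Several ingredients come from earlier work.
The polytope cycle \eqref{eq:cP} and the reduction to ample line bundles are adapted from \cite{Yam26}, where the latter is credited to Iritani.
The functions $s_u$ in Section \ref{sc:perturb} are phase-shifting functions in the sense of \cite[Section 5.2]{AGIS20}.
The volume polynomial of a polytope and Dirichlet's integral are also used in \cite{AGIS20}.
The line bundles $\cL_\theta$ in Section \ref{sc:cycles} are those of Thomsen and Bondal \cite{Tho00,Bon06}.
Formula \eqref{eq:cycle} is modeled on characteristic cycles in the coherent-constructible correspondence \cite{Mor93,Bon06,FLTZ11}, which were applied to the Gamma conjecture in \cite{FZ19}; see \cite{GS17} for the related skeleta of hypersurfaces.
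Iritani \cite{Iri23} obtains the period of the positive real locus by differentiating the volume it encloses, and derives this volume from an oscillatory integral when $Y_w$ is Fano.
For reflexive $\Delta$ the periods can also be extracted from \cite{Iri11}.
Our averaging argument is a convolution counterpart of Fourier transform methods such as \cite{AFW25}.

\subsection{Organization of this article}

Section \ref{sc:prel} lists the classical facts that we use.
Theorem \ref{th:main} is proved in Section \ref{sc:proof}, and Corollary \ref{cr:main} in Section \ref{sc:cor}.

\section{Preliminaries}\label{sc:prel}

\subsection{Toric varieties}

The following facts hold for every smooth projective toric variety.
We state them in the notation for $Y_w$.
\begin{enumerate}
\item[(T1)] The $V(\sigma)$ generate the Chow groups \cite[Section 5.1]{Ful93}.
Hence the classes $[\cO_{V(\sigma)}]=\prod_{m\in I_\sigma}(1-[\cO(-D_m)])$ generate the group $K(Y_w)$ \cite[Example 15.1.5]{Ful98}.
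In particular, finitely many line bundles generate it.
\item[(T2)] For real numbers $h_m$, let $Q(h):=\{x\in N_\bR\mid\la e_m,x\ra\leq h_m\text{ for all }m\in A_w\}$.
Then $\dim H^0(Y_w,\cO(\sum\lfloor h_m\rfloor D_m))=\#(Q(h)\cap N)$.
If $D_h=\sum h_mD_m$ is ample, which is an open condition on $h$, then the faces of $Q(h)$ correspond to the cones of $\Sigma_w$, and $\vol Q(h)=\int_{Y_w}e^{D_h}$.
See \cite[Sections 3.4 and 5.3]{Ful93}; the volume formula passes from integral to real $h$ by homogeneity and continuity.
\item[(T3)] The map $\alpha\mapsto(\sigma\mapsto\int_{V(\sigma)}\alpha)$ identifies $A^k(Y_w)$ with the group $\MW^k(\Sigma_w)$ of balanced integer-valued functions on the cones of codimension $k$ \cite{FS97}.
\end{enumerate}

\subsection{Residues and holomorphic functions}

We normalize residues by $\Res(\frac{dF}{F}\wedge\eta)=\eta$.
For a pole of any order along a smooth hypersurface and a cycle $\gamma$ in the hypersurface, one has
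\begin{equation}\label{eq:leray}
\int_\gamma\Res\omega=\frac{1}{2\pi\ii}\int_{\mathrm{tube}(\gamma)}\omega
\end{equation}
\cite[Section 8]{Gri69}.
The tube is oriented with the circle first.
It may be formed from the boundary circles of any continuous family of holomorphic discs, parametrized by $\gamma$, each of which meets the hypersurface transversely at the corresponding point of $\gamma$ and nowhere else.
Indeed, these circles can be shrunk towards the intersection points.

We also use the two-constants theorem \cite[Section 4.3]{Ran95} in the following form.
There is an absolute constant $0<\alpha<1$ such that, if $\varphi$ is holomorphic near the half disc $\{|\xi|\leq2,\ \Im\xi\geq0\}$, with $|\varphi|\leq C_1$ on it and $|\varphi|\leq C_0\leq C_1$ on $[-2,2]$, then
\begin{equation}\label{eq:two}
|\varphi(\ii)|\leq C_0^{\alpha}C_1^{1-\alpha}.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

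We construct the cycles in Section \ref{sc:cycles} and move them into the hypersurface in Section \ref{sc:perturb}.
The periods of a family of spheres are computed in Sections \ref{sc:volume} and \ref{sc:periods}, and Section \ref{sc:end} completes the proof.

We write $L:=-\log t$.
The parameter $u\in\bC^I$ always ranges over a fixed but arbitrary bounded set, on which the implied constants and the required smallness of $t$ may depend.
The constant $\epsilon>0$ may decrease from line to line.

\subsection{Constructing cycles from Euler characteristics}\label{sc:cycles}

The hyperplanes $\la e_m,\theta\ra\in\bZ$ $(m\in A_w)$ cut $N_\bR$ periodically into polytopes.
This makes $T$ a finite cell complex, in which each subtorus $T_\sigma:=\sigma^\perp/(\sigma^\perp\cap N)$ is a subcomplex.
Up to isomorphism, the line bundle
\[
\cL_\theta:=\cO\Bigl(\sum_{m\in A_w}\lfloor-\la e_m,\theta\ra\rfloor D_m\Bigr)
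\]
depends only on the open cell of $T$ containing $\theta$.
For $\cS\in\sS_q$, let $T_\cS$ be the $(d-q)$-torus $T_{\sigma[\cS]}$ oriented by $f(\cS)$.
For $\cE\in K(Y_w)$, let $T_\cS(\cE)$ be the sum of the top-dimensional cells of $T_\cS$, where the cell containing $\theta$ has multiplicity
\[
\chi\bigl(V(\sigma[\cS]),\,\cE\otimes\cL_\theta\bigr).
\]
We define a cellular $d$-chain in $B\times T$, additive in $\cE$, by
\begin{equation}\label{eq:cycle}
c(\cE):=(-1)^d\sum_{q=0}^d\sum_{\cS\in\sS_q}\Delta_\cS\times T_\cS(\cE).
\end{equation}

Call $\nu\in\bZ^I$ \emph{positive} if $D_\nu$ is ample and $H^i(V(\sigma),\cL_\theta(D_\nu))=0$ for all $i>0$ and all $\sigma$ and $\theta$.
Then
\begin{equation}\label{eq:gen}
K(Y_w)\text{ is generated by finitely many }\cO(D_\nu)\text{ with }\nu\text{ positive}.
\end{equation}
To see this, twist the generators in (T1) by one high power of an ample line bundle.
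The twist is an automorphism of $K(Y_w)$, and Serre vanishing applies because only finitely many sheaves are involved.

For positive $\nu$, put $P:=Q(\nu)$.
Let $P_\sigma$ be the face of $P$ on which $\la e_m,x\ra=\nu_m$ for all $m\in I_\sigma$, and let $P_\cS$ be $P_{\sigma[\cS]}$ oriented by $f(\cS)$.

\begin{lemma}\label{lm:polytope}
For positive $\nu$, the chain
\begin{equation}\label{eq:cP}
c(P):=(-1)^d\sum_{q=0}^d\sum_{\cS\in\sS_q}\Delta_\cS\times P_\cS
\end{equation}
is a cycle in $B\times N_\bR$, and its image in $B\times T$ is $c(\cO(D_\nu))$.
Consequently $c(\cE)$ is a cycle for every $\cE$.
\end{lemma}

\begin{proof}
Let $\cS\in\sS_q$.
If $\cS'\in\sS_{q+1}$ extends $\cS$ by an element $m$, then $e_m$ is an outward conormal of the facet $P_{\cS'}$ of $P_\cS$, and $f(\cS')$ is the contraction of $f(\cS)$ with $e_m$.
Thus $\partial P_\cS=\sum_{\cS'}P_{\cS'}$.
Writing $\partial_i$ for the omission of the $i$-th vertex, we get
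\[
\partial(\Delta_\cS\times P_\cS)=\sum_{i=1}^{q}(-1)^{i-1}\partial_i\Delta_\cS\times P_\cS
+(-1)^q\partial_{q+1}\Delta_\cS\times P_\cS+(-1)^q\sum_{\cS'}\Delta_\cS\times P_{\cS'},
\]
where the middle term is absent for $q=0$.
Sum over all flags.
The terms with $i\leq q$ cancel in pairs, because exchanging $m_i$ and $m_{i+1}$ preserves $\partial_i\Delta_\cS$ and reverses $P_\cS$.
The term $(-1)^q\Delta_\cS\times P_{\cS'}$ cancels the middle term for $\cS'$.
Hence $\partial c(P)=0$.

Now fix a cone $\sigma\neq\{0\}$.
Translating $P$ by a lattice vector changes neither $\cO(D_\nu)$ nor the image of $P_\sigma$ in $T$, so we may assume $P_\sigma\subset\sigma^\perp$.
For $\theta\in\sigma^\perp$, the bundle $\cL_\theta(D_\nu)$ is given by the divisor $\sum\lfloor\nu_m-\la e_m,\theta\ra\rfloor D_m$, whose coefficients vanish for $m\in I_\sigma$.
The toric variety $V(\sigma)$ has character lattice $\sigma^\perp\cap N$.
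Its toric divisors are the nonempty $D_m\cap V(\sigma)$ with $m\in A_w\setminus I_\sigma$, and the same $m$ index the facets of $P_\sigma$.
Positivity and (T2) for $V(\sigma)$ therefore give
\[
\chi(V(\sigma),\cL_\theta(D_\nu))=\dim H^0(V(\sigma),\cL_\theta(D_\nu))=\#\bigl(P_\sigma\cap(\theta+N)\bigr).
\]
On a top-dimensional cell of $T_\sigma$, this is the multiplicity of the image of $P_\sigma$.
So $P_\cS$ maps to $T_\cS(\cO(D_\nu))$.
The last claim follows from \eqref{eq:gen}.
\end{proof}

\begin{lemma}\label{lm:support}
The class $\ch_k(\cE)$ is integral, and $c(\cE)$ has the properties (2-a) and (2-b) of Theorem \ref{th:main}.
\end{lemma}

\begin{proof}
Since $\ch_j(\cE)=0$ for $j<k$, the Hirzebruch--Riemann--Roch theorem gives, for every $\theta$,
\[
\chi(V(\sigma),\cE\otimes\cL_\theta)=\int_{V(\sigma)}\ch(\cE)\ch(\cL_\theta)\td(V(\sigma))=
\begin{cases}
0&\dim V(\sigma)<k,\\
\int_{V(\sigma)}\ch_k(\cE)&\dim V(\sigma)=k.
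\end{cases}
\]
Integrality follows by (T3).
In \eqref{eq:cycle} the terms with $q>d-k$ vanish, which gives (2-a).
The terms with $q=d-k$, including the factor $(-1)^d$, are $a_\cE(\sigma[\cS])\,\Delta_\cS\times T_\cS$.

Fix $\cS\in\sS_{d-k}$ and put $\sigma=\sigma[\cS]$.
The flags $\cS'$ ending in $\sigma$ are the reorderings of $\cS$, and $T_{\cS'}=\pm T_\cS$ according to the sign of the permutation.
Their terms add up to $a_\cE(\sigma)\,(\sum\pm\Delta_{\cS'})\times T_\cS$.
Here $\sum\pm\Delta_{\cS'}$ is a barycentrically subdivided simplex with center $b_\sigma$, oriented as $\Delta_\cS$.
Its interior contains $\mathring{\Delta}_\cS$.
No other nonzero term of \eqref{eq:cycle} meets the fibers over this interior, since its simplex does not have $b_\sigma$ as a vertex.
So the slice is $a_\cE(\sigma)T_\cS$, whose class is $a_\cE(\sigma)f(\cS)$.
\end{proof}

\begin{example}
Let $Y_w=\bP^3$ and let $\cE$ be the structure sheaf of a plane.
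The multiplicities are $0$ for $q=2$ and $1$ for $q=1$.
For $q=0$, the torus $T_\cS$ consists of two triangles, on which $\cL_\theta$ is $\cO(-1)$ and $\cO(-2)$.
Their multiplicities are $\chi(\bP^1,\cO(-1))=0$ and $\chi(\bP^1,\cO(-2))=-1$.
Thus $c(\cE)$ consists of six cylinders joined by four triangles.
\end{example}

The projection of $c(P)$ to $B$ is the cellular cycle $[B]:=(-1)^d\sum_{\cS\in\sS_d}f(\cS)\Delta_\cS$, where $f(\cS)=\pm1$.
If $\nabla_w$ is oriented by $\vol(N)$, then
\begin{equation}\label{eq:orientation}
[B]=-\partial[\nabla_w].
\end{equation}
Indeed, the coordinates $(\ell_{m_1},\dots,\ell_{m_{d+1}})$ on $N_\bR$ have orientation $f(\cS)$.
In these coordinates, the inward vector $(1,0,\dots,0)$ and the vectors $b_{\sigma_j}-b_{\sigma_{j-1}}$ $(2\leq j\leq d+1)$ form a triangular matrix with diagonal signs $(+,-,\dots,-)$.

\subsection{Phase shift and perturbation}\label{sc:perturb}

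Fix $\kappa>0$ smaller than all the numbers $\ell_m(b_\sigma)$ with $m\in I\setminus I_\sigma$.
As $\ell_m$ is affine,
\begin{equation}\label{eq:gap}
\ell_m>\kappa\text{ on }\Delta_\cS\qquad(m\in I\setminus I_{\sigma[\cS]}).
\end{equation}
Put $I(n):=\{m\in I\mid\ell_m(n)<\kappa\}$ for $n\in B$.
By \eqref{eq:gap}, all the cycles $c(\cE)$ lie in the compact set
\[
\Lambda:=\{(n,\theta)\in B\times T\mid\la e_m,\theta\ra\in\bZ\text{ for all }m\in I(n)\}.
\]
Also by \eqref{eq:gap}, the open sets $\{\ell_m>\kappa\text{ for all }m\in I\setminus I_\sigma\}$, with $\sigma$ maximal, cover $B$.
Take a subordinate smooth partition of unity $\{\psi_\sigma\}$ near $B$.
For $u\in\bC^I$, let $x_\sigma(u)\in N_\bC$ be the solution of $\la e_m,x\ra=u_m$ $(m\in I_\sigma)$, and put $s_u(n):=\sum_\sigma\psi_\sigma(n)x_\sigma(u)$.
Then $s_u$ is linear in $u$, is real for real $u$, and satisfies
\begin{equation}\label{eq:shift}
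\la e_m,s_u(n)\ra=u_m\qquad(m\in I(n)).
\end{equation}

Consider the hypersurfaces $H_u:=\{F_u=1\}\subset N_{\bC^\ast}$, where
\[
F_u:=\sum_{m\in I}F_{u,m},\qquad F_{u,m}(z):=t^{\lambda_m-\lambda_w}e^{u_m}z^{e_m}.
\]
The function $g(n):=\sum_{m\in I}t^{\ell_m(n)}$ satisfies $1\leq g\leq\#I$ on $B$.
Put $\one:=(1,\dots,1)\in\bC^I$.
For $(n,\theta)\in\Lambda$ and $\zeta\in\bC$ with $|\zeta|\leq1$, we define
\begin{equation}\label{eq:Phi}
\Phi_u(\zeta,n,\theta):=\exp\Bigl(n\log t+2\pi\ii\,\theta-s_u(n)+\bigl(\zeta-\log g(n)\bigr)s_\one(n)\Bigr).
\end{equation}

\begin{lemma}\label{lm:rouche}
One has $F_u\circ\Phi_u=e^\zeta+O(t^\kappa)$ uniformly.
For small $t$, the equation $F_u\circ\Phi_u=1$ has exactly one root $\zeta_u(n,\theta)$ in the disc $|\zeta|\leq1$.
This root is simple, continuous in $(u,n,\theta)$, and $O(t^\kappa)$.
\end{lemma}

\begin{proof}
For $m\in I(n)$, \eqref{eq:shift} gives $F_{u,m}\circ\Phi_u=e^\zeta t^{\ell_m(n)}/g(n)$.
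For the other $m$, both sides are $O(t^\kappa)$.
Summing over $m$ proves the first claim.
On the disc, $|e^\zeta-1|$ is at least a positive constant times $|\zeta|$.
The remaining claims follow from this and Rouch\'e's theorem.
\end{proof}

We obtain a continuous map into the smooth locus of $H_u$,
\[
\rho_u\colon\Lambda\to H_u,\qquad(n,\theta)\mapsto\Phi_u(\zeta_u(n,\theta),n,\theta),
\]
and a sphere class $\gamma_u:=\rho_{u\ast}([B]\times\{0\})\in H_d(H_u,\bZ)$.
For $\nu\in\bZ^I$, replacing $u$ with $u-2\pi\ii\,\nu$ leaves every $F_{u,m}$ unchanged, and hence also $H_u$.

\begin{lemma}\label{lm:monodromy}
For positive $\nu$, one has $\rho_{u\ast}[c(\cO(D_\nu))]=\gamma_{u-2\pi\ii\nu}$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, the cycle $c(P)$ lies in
\[
\{(n,x)\in B\times N_\bR\mid\la e_m,x\ra=\nu_m\text{ for all }m\in I(n)\},
\]
and this set projects into $\Lambda$.
It has convex fibers over $B$ and contains the graph of $s_\nu$, so it deformation retracts fiberwise onto that graph.
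Since $c(P)$ projects to $[B]$, Lemma \ref{lm:polytope} shows that $c(\cO(D_\nu))$ is homologous in $\Lambda$ to the image of $[B]$ under $n\mapsto(n,s_\nu(n))$.
The linearity of $s_u$ in $u$ gives $\Phi_u(\zeta,n,s_\nu(n))=\Phi_{u-2\pi\ii\nu}(\zeta,n,0)$.
Therefore $\rho_u(n,s_\nu(n))=\rho_{u-2\pi\ii\nu}(n,0)$.
\end{proof}

\subsection{The volume enclosed by the positive real locus}\label{sc:volume}

For real $u$, let $R_u$ be the compact convex set $\{x\in N_\bR\mid F_u(e^x)\leq1\}$.
We compare its volume with the polynomial
\[
G_0(u):=\int_{Y_w}t^{-\omega_\lambda^w}\,\widehat{\Gamma}_w\,e^{-D_u}.
\]

\begin{proposition}\label{pr:volume}
For real $u$, one has $\vol R_u=G_0(u)+O(t^\epsilon)$.
\end{proposition}

\begin{proof}
Put $r:=\#I$, and for $y>0$ put
\[
U(y):=\vol\{x\in N_\bR\mid F_u(e^x)\leq y\},\qquad
U_0(y):=\int_{Y_w}t^{-\omega_\lambda^w}\,\widehat{\Gamma}_w\,e^{-D_u}\,y^{\sigma^w}.
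\]
We first compare $r$-fold primitives of these functions, and then use the monotonicity of $U$.

For $h\in\bR^I$, let $Q'(h):=\{x\in N_\bR\mid\la e_m,x\ra\leq h_m\text{ for all }m\in I\}$.
For $X$ in the simplex $\Xi_y:=\{X\in\bR_{>0}^I\mid\sum X_m\leq y\}$, put
\[
h_m(X):=(\lambda_m-\lambda_w)L-u_m+\log X_m .
\]
Then $x\in Q'(h(X))$ means that $X_m\geq F_{u,m}(e^x)$ for all $m$.
For fixed $x$, the set of such $X\in\Xi_y$ has volume $\max(y-F_u(e^x),0)^r/r!$.
By Fubini's theorem,
\[
J(y):=\int_{\Xi_y}\vol Q'(h(X))\,dX=\frac{1}{r!}\int_{N_\bR}\max\bigl(y-F_u(e^x),0\bigr)^r\,dx ,
\]
and the right-hand side is an $r$-fold primitive of $U$.
On the other hand, Dirichlet's integral \cite[Section 12.5]{WW27} reads
\[
\int_{\Xi_y}\prod_{m\in I}X_m^{\beta_m}\,dX=y^{r+\sum\beta_m}\,\frac{\prod_m\Gamma(1+\beta_m)}{\Gamma(1+r+\sum\beta_m)} .
\]
Expanding at $\beta=0$ and substituting $\beta_m=D_m$, we find
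\[
J_0(y):=\int_{\Xi_y}\Bigl(\int_{Y_w}e^{D_{h(X)}}\Bigr)dX
=\int_{Y_w}t^{-\omega_\lambda^w}e^{-D_u}\,y^{r+\sigma^w}\,\frac{\prod_m\Gamma(1+D_m)}{\Gamma(1+r+\sigma^w)} ,
\]
which is an $r$-fold primitive of $U_0$.

At $h^0:=(\lambda_m-\lambda_w)_{m\in I}$ the divisor $D_{h^0}$ is ample, and the inequalities indexed by $I\setminus A_w$ are strict on $Q(h^0)=-\nabla_w$.
Both properties persist for $\|h-h^0\|_\infty\leq2\delta$, for some $\delta>0$, and under positive scaling of $h$.
By (T2), the integrands of $J(y)$ and $J_0(y)$ therefore agree whenever $y\leq2$, $\min_mX_m\geq t^\delta$, and $t$ is small.
For every $X$, both integrands are $O(\|h(X)\|_\infty^{d+1})$: the first because $Q'(h)\subset\|h\|_\infty Q'(\one)$, and the second by homogeneity.
The integral of $(L+\sum|\log X_m|)^{d+1}$ over $\{X\in(0,2]^I\mid\min_m X_m<t^\delta\}$ is $O(t^\delta L^{d+1})$.
Hence
\begin{equation}\label{eq:JJ}
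J(y)-J_0(y)=O(t^\delta L^{d+1})\qquad\text{uniformly for }0<y\leq2.
\end{equation}

For small $\eta\neq0$, we have
\[
\int_{[0,1]^r}U\bigl(1+\eta(\xi_1+\dots+\xi_r)\bigr)\,d\xi=\eta^{-r}\sum_{j=0}^r(-1)^{r-j}\binom{r}{j}J(1+j\eta),
\]
and the same identity holds for $U_0$ and $J_0$.
By \eqref{eq:JJ} and the bound $U_0'=O(L^{d+1})$ near $y=1$, the left-hand side equals
\[
U_0(1)+O\bigl((|\eta|+|\eta|^{-r}t^\delta)L^{d+1}\bigr).
\]
Since $U$ is nondecreasing, it is at least $U(1)$ for $\eta>0$ and at most $U(1)$ for $\eta<0$.
Taking $\eta=\pm t^{\delta/(r+1)}$ gives $U(1)=U_0(1)+O(t^\epsilon)$.
\end{proof}

\subsection{Periods of the spheres}\label{sc:periods}

Put $F_{u,w}:=-1$.
For any $p\in\bZ_{\geq0}^A$ with $l:=\sum p_m\geq1$, define
\[
\omega_u^p:=\frac{\prod_{m\in A}F_{u,m}^{p_m}}{(F_u-1)^l}\,dx,\qquad\Pi^p(u):=\int_{\gamma_u}\Res\omega_u^p .
\]

\begin{proposition}\label{pr:period}
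For complex $u$, one has
\[
\Pi^p(u)=\frac{(-1)^{d+p_w}}{(l-1)!}\int_{Y_w}t^{-\omega_\lambda^w}\,\widehat{\Gamma}_w\,E_p\,e^{-D_u}+O(t^\epsilon).
\]
\end{proposition}

\begin{proof}
We work on a ball in $\bC^I$ with center $0$ and arbitrarily large fixed radius.

\emph{Step 1: a rough bound.}
By Lemma \ref{lm:rouche} and \eqref{eq:leray},
\[
\Pi^p(u)=\frac{1}{2\pi\ii}\int_{\{|\zeta|=1\}\times[B]}\Phi_u(\,\cdot\,,\,\cdot\,,0)^\ast\omega_u^p .
\]
For $u'$ near $u$, the tubes given by $\Phi_{u'}$ and $\Phi_u$ are homotopic in the complement of $H_{u'}$.
So $\Pi^p$ is holomorphic, and its derivatives are obtained by differentiating $\omega_u^p$.
On the tube, the $F_{u,m}$ and $(F_u-1)^{-1}$ are $O(1)$.
The exponent in \eqref{eq:Phi} has derivative $O(1)$ in $\zeta$ and $O(L)$ in $n$.
Hence $\Pi^p=O(L^d)$.

\emph{Step 2: periods as derivatives of the volume.}
Write $\one_m\in\bZ^A$ for the $m$-th unit vector, and $\partial_m:=\partial/\partial u_m$ for $m\in I$.
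Let $u$ be real, and fix an interior point $n_0$ of $\nabla_w$.
For small $t$ the convex function $F_u(e^x)$ is less than $1$ at $n_0\log t$.
Thus $\partial R_u=\{F_u(e^x)=1\}$ is a smooth sphere around this point.
The root $\zeta_u(n,0)$ is real, by its uniqueness and complex conjugation.
So $n\mapsto\log\rho_u(n,0)=n\log t+O(1)$ maps $B$ to $\partial R_u$.
The linear homotopy from this map to $n\mapsto n\log t$ avoids $n_0\log t$.
Multiplication by $\log t<0$ changes the orientation of $N_\bR$ by $(-1)^{d+1}$, so \eqref{eq:orientation} gives $\gamma_u=(-1)^d\exp_\ast[\partial R_u]$.
The first variation formula for the volume now gives
\begin{equation}\label{eq:variation}
\Pi^{\one_m}(u)=(-1)^d\int_{\partial R_u}F_{u,m}\frac{dx}{dF_u}=(-1)^{d+1}\partial_m\vol R_u\qquad(m\in I),
\end{equation}
where $dx=dF_u\wedge\frac{dx}{dF_u}$.
For complex $u$ we define
\[
G(u):=\vol R_0+(-1)^{d+1}\int_0^1\sum_{m\in I}u_m\Pi^{\one_m}(\xi u)\,d\xi .
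\]
This function is holomorphic, and it is $O(L^{d+1})$ by Step 1 and Proposition \ref{pr:volume}.
By \eqref{eq:variation} it equals $\vol R_u$ for real $u$.
By the identity theorem, $\Pi^{\one_m}=(-1)^{d+1}\partial_mG$ on the whole ball.
This also holds for $m=w$ if we put $\partial_w:=-\sum_{m\in I}\partial_m$, because $\sum_{m\in A}\omega_u^{\one_m}=dx$ has no residue.

Next, we have
\[
l\,\omega_u^{p+\one_m}=(p_m-\partial_m)\,\omega_u^p\qquad(m\in A).
\]
For $m\in I$ this is a direct differentiation, and the case $m=w$ follows from $\sum_{m\in A}\omega_u^{p+\one_m}=\omega_u^p$.
Induction on $l$ yields
\begin{equation}\label{eq:derivative}
\Pi^p=\frac{(-1)^d}{(l-1)!}\prod_{m\in A}\prod_{i=0}^{p_m-1}(i-\partial_m)\,G .
\end{equation}

\emph{Step 3: from real to complex $u$.}
The holomorphic function $G-G_0$ is $O(L^{d+1})$ on the ball, and is $O(t^\epsilon)$ at its real points by Proposition \ref{pr:volume}.
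For $u$ in the ball of one quarter of the radius, apply \eqref{eq:two} to
\[
\varphi(\xi):=(G-G_0)(\Re u+\xi\Im u).
\]
This gives $(G-G_0)(u)=O(t^\epsilon)$ with a smaller $\epsilon$.
By Cauchy's estimates, each derivative of $G-G_0$ is $O(t^\epsilon)$ on the ball of one eighth of the radius.
So we may replace $G$ with $G_0$ in \eqref{eq:derivative}, with error $O(t^\epsilon)$.
On the factor $e^{-D_u}$ of $G_0$, the operator $i-\partial_m$ acts as $D_m+i$ for $m\in I$, and as $-(\sigma^w-i)$ for $m=w$.
The product of these factors is $(-1)^{p_w}E_p$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}\label{sc:end}

Write $-k_m(t)/k_w(t)=t^{\lambda_m-\lambda_w}e^{u_m(t)}$ with $u(t)=u^0+O(t^\epsilon)$.
Then $k_m(t)z^m=-k_w(t)z^wF_{u(t),m}$ for all $m\in A$.
Hence $H_{u(t)}=\mathring{Z}_t$, and $\omega_{u(t)}^p=\omega_t^{l,v}$ for the $p$ determined by $l$ and $v$.
We define
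\[
\Psi_t^w(\cE):=\rho_{u(t)\ast}[c(\cE)].
\]
This is a homomorphism, since $c(\cE)$ is additive and the map $\rho_{u(t)}$ does not depend on $\cE$.

To prove (1), we may assume by \eqref{eq:gen} that $\cE=\cO(D_\nu)$ with $\nu$ positive.
By Lemma \ref{lm:monodromy}, the period is $\Pi^p(u(t)-2\pi\ii\,\nu)$.
We apply Proposition \ref{pr:period} and replace $u(t)$ with $u^0$, which costs $O(t^\epsilon L^{d+1})$.
Since $e^{2\pi\ii D_\nu}=(2\pi\ii)^{\deg/2}\ch(\cE)$, we obtain the formula in (1-a), and we obtain it for every $v$.
Suppose that $\conv(\{w\}\cup\tau_v)\notin\sT$.
Then $I\cap\tau_v$ is not of the form $I_\sigma$, so $\prod_{m\in I\cap\tau_v}D_m=0$.
This product divides $E_p$, and (1-b) follows.

To prove (2), put $\phi:=-\frac{1}{2\pi}s_{\Im u^0}$, and let $C(\cE)$ be the image of $c(\cE)$ under $(n,\theta)\mapsto(n,\theta+\phi(n))$.
This map translates each fiber of $\pi_1$.
So Lemma \ref{lm:support} gives the integrality of $\ch_k(\cE)$ together with (2-a) and (2-b).
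Taking real and imaginary parts of the exponent in \eqref{eq:Phi}, and using $\zeta_u=O(t^\kappa)$, we get
\[
h_t^{-1}\bigl(\rho_{u(t)}(n,\theta)\bigr)=\bigl(n+O(L^{-1}),\ \theta+\phi(n)+O(t^\epsilon)\bigr)
\]
uniformly on $\Lambda$.
Thus the image of $c(\cE)$ under $h_t^{-1}\circ\rho_{u(t)}$ is the perturbation required in (2-c).
\qed

\section{Proof of Corollary \ref{cr:main}}\label{sc:cor}

(1) By (T1) and (T3), the class corresponding to $(-1)^da$ is an integral combination $\sum j_\sigma[V(\sigma)]$ over cones of dimension $k$.
Put $\cE:=\sum j_\sigma[\cO_{V(\sigma)}]$.
The class $\ch(\cO_{V(\sigma)})=\prod_{m\in I_\sigma}(1-e^{-D_m})$ is $[V(\sigma)]$ plus terms of higher degree.
Hence $a_\cE=a$, and Theorem \ref{th:main}(2) provides a lift.

(2) Here $l=p_w=1$ and $E_p=\sigma^w=[\check{Z}]$.
The Euler sequence and the normal bundle sequence give $\widehat{\Gamma}_w|_{\check{Z}}=\widehat{\Gamma}_{\check{Z}}$.
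The claim is therefore Theorem \ref{th:main}(1-a).
\qed

\end{document}
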